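\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\def\R{{\bf R}}\def\bP{{\bf P}}\def\bE{{\bf E}}\def\n{{\bf n}}
\def\prt{\partial}\def\eps{\varepsilon}\def\ol{\overline}
\def\A{{\mathcal A}}\def\B{{\mathcal B}}\def\F{{\mathcal F}}
\def\G{{\mathcal G}}\def\HH{{\mathcal H}}\def\N{{\mathcal N}}
\def\PP{{\mathcal P}}\def\RR{{\mathcal R}}\def\sh{{\mathcal S}}
\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Reflected Brownian flows in $C^{1,\gamma}$ domains]
{Differentiability of reflected Brownian flows in $C^{1,\gamma}$ domains: the sharp exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the flow of reflected Brownian motions in a bounded $C^{1,\gamma}$ domain in $\R^n$ is differentiable in the starting point when $\gamma>1/2$, and we identify the derivative. The exponent is optimal. For $\gamma=1/2$ the derivative can degenerate in every dimension, and it can fail to exist when $n\ge6$. For $\gamma<1/2$ and $n\ge 6$ even pathwise uniqueness can fail, as Bass and Burdzy expected. The proofs use harmonic coordinates in place of curvature.
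\end{abstract}

\maketitle

\section{Introduction}

This paper is about the boundary regularity needed for a flow $X^x_t$ of reflected Brownian motions in a bounded domain $D\subset\R^n$, $n\ge2$, to be differentiable in $x$. Burdzy \cite{B} proved that $x\mapsto X^x_{\sigma_r}$ is a.s.\ differentiable at a given interior point, where $\sigma_r$ is the inverse local time of the trajectory from that point. He assumed that $\prt D$ is $C^2$ and satisfies a condition on orthogonal normals (Assumption \ref{a:A} below). The derivative is the multiplicative functional of Burdzy and Lee \cite{BL}, a linear map of rank $n-1$ built from tangent projections and the curvature of $\prt D$.

We first describe our results informally. Although the curvature appears in the formula for the derivative, it need not exist. Theorem \ref{t:main} gives differentiability in every bounded $C^{1,\gamma}$ domain with $\gamma>1/2$, with no further geometric condition, and it allows a drift. The conclusion holds simultaneously at all times other than the right endpoints of excursions. At those countably many times we compute the one-sided derivatives. Theorem \ref{t:mf} shows that the derivative has rank $n-1$ as long as no excursion has joined two points with orthogonal normals. It also shows that in a $C^2$ domain the derivative is the functional of \cite{BL}.

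Theorem \ref{t:sharp} shows that $1/2$ is the exact threshold. In every dimension there is a $C^{1,1/2}$ domain in which the rank statement is false. For $n\ge6$ there is a $C^{1,1/2}$ domain in which the difference quotients tend to infinity. Pathwise uniqueness still holds when $\gamma=1/2$, but for $n\ge 6$ and each $\gamma<1/2$ it fails in some $C^{1,\gamma}$ domain. Bass and Burdzy \cite{BB} proved pathwise uniqueness for $\gamma>1/2$ and stated their belief that it fails for $\gamma<1/2$; our example confirms this. In dimensions $n\le5$ our example contradicts only the rank statement. We do not decide whether differentiability alone persists there for $\gamma\le1/2$, nor whether pathwise uniqueness fails for $3\le n\le5$.

Differentiability of reflected flows was proved for an orthant by Deuschel and Zambotti \cite{DZ}, and for polyhedra by Andres \cite{An1} and by Lipshutz and Ramanan \cite{LR}. Besides \cite{B}, the closest result is that of Andres \cite{An2}, who treated smooth domains, with a drift, at fixed times. Arnaudon and Li \cite{AL} obtained a weak derivative on smooth manifolds with boundary. The multiplicative functional goes back to \cite{A,IW}, and its long time behavior in the plane is the subject of \cite{BCJ}. Pilipenko developed a Sobolev approach and observed that a Lipschitz flow is Fr\'echet differentiable; see \cite{P} and the references there. He also showed that reflected flows need not be locally $C^1$. In the domains considered here, the usual pathwise Lipschitz estimate for the flow is not available.

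Several ideas in the proofs are borrowed. The coordinates, consisting of Neumann functions and one Dirichlet function, are a global version of those in \cite{BB}. We use them to obtain moment bounds, and then we extend Pilipenko's observation to Sobolev maps with values in a space of paths. The derivative of the one-dimensional Skorokhod map is due to Mandelbaum and Massey \cite{MM}. A lacunary series was used in \cite{BB} to disprove uniqueness for a related equation in a half-space, and order-preserving properties of reflection, similar to our Lemma \ref{l:cone}, underlie \cite{BBC}. The condition $n-1>4$ is the one under which isotropic gradient flows in $\R^{n-1}$ have a positive Lyapunov exponent \cite{LJ,BH}.

\section{Preliminaries}

\subsection{General notation}
The letters $c,C$ denote positive finite constants whose values may change from line to line. The open ball with center $x$ and radius $r$ is $\B(x,r)$. We write $\nabla\phi$ for the Jacobian matrix of $\phi$, which is a row vector if $\phi$ is scalar. For matrices, $|\cdot|$ is the Hilbert--Schmidt norm and $\|\cdot\|$ is the operator norm.

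\subsection{Geometry and elliptic estimates}
Let $D\subset\R^n$, $n\ge2$, be a bounded domain of class $C^{1,\gamma}$, $0<\gamma<1$. Let $\rho(x)$ be the distance from $x$ to $\prt D$. For $z\in\prt D$, let $\n(z)$ be the inward unit normal and $\pi_z$ the orthogonal projection onto the tangent space. If $\prt D$ is $C^2$, define the symmetric matrix $\sh(z)$ by
\[
\sh(z)v=\prt_v\n(z)\quad\text{for tangent }v,\qquad \sh(z)\n(z)=0 .
\]
The arXiv versions of \cite{B,BL} have the opposite sign. With the inward normal, the sign used here is the one that gives the derivative of the flow: in the unit ball $\sh(z)=-\pi_z$, and the flow contracts distances.

We need two classical facts.
\begin{itemize}
\item[(E1)] If $0<\alpha\le\gamma$ and $g\in C^\alpha(\prt D)$, then there is a unique $u\in C^{1,\alpha}(\ol D)$ with $\Delta u=u$ in $D$ and $\prt_\n u=g$ on $\prt D$. Moreover, $\|u\|_{C^{1,\alpha}}\le C\|g\|_{C^\alpha}$. See \cite[Chapter 5]{L}.
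\item[(E2)] The solution of $\Delta h=-1$ in $D$, $h=0$ on $\prt D$, belongs to $C^{1,\gamma}(\ol D)$ \cite[Theorem 8.34]{GT}. By Hopf's lemma for $C^{1,\gamma}$ domains (see \cite{AN}), $\prt_\n h>0$ on $\prt D$. Hence $c\rho\le h\le C\rho$.
\end{itemize}
Let $\HH$ be the space of $\phi\in C^{1,\gamma}(\ol D)$ with $\Delta\phi\in C^1(\ol D)$, and put $\|\phi\|_\HH=\|\phi\|_{C^{1,\gamma}}+\|\Delta\phi\|_{C^1}$. Let $\N=\{\phi\in\HH:\prt_\n\phi=0\}$. For $\phi\in\HH$, $x\in D$ and $y\in\ol D$,
\begin{equation}\label{e:hess}
|\nabla^2\phi(x)|\le C\|\phi\|_\HH\,\rho(x)^{\gamma-1},\qquad
|\nabla\phi(x)-\nabla\phi(y)|\le C\|\phi\|_\HH\,|x-y|\,\rho(x)^{\gamma-1}.
\end{equation}
The first bound is the interior Schauder estimate in $\B(x,\rho(x))$, applied to $\phi$ minus its first order Taylor polynomial. The second follows from the first if $|x-y|\le\rho(x)/2$, and from the H\"older continuity of $\nabla\phi$ otherwise.

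\begin{lemma}\label{l:coord}
There exist $N$ and $\Phi\in\N^N$ such that the map $\Psi=(\Phi,h)$ has an injective differential at every point of $\ol D$.
\end{lemma}

\begin{proof}
By compactness it is enough to treat one point. At an interior point we use $C_c^\infty(D)\subset\N$. At $z\in\prt D$, the vector $\nabla h(z)$ is normal and nonzero, so it suffices to approximate each unit tangent vector $e$ by $\nabla\phi(z)$ with $\phi\in\N$.

Let $\chi$ be a smooth radial function with compact support, equal to $1$ near $0$. Put $\phi_0(y)=\<e,y-z\>\chi((y-z)/\delta)$ and $g=\prt_\n\phi_0$. On $\prt D\cap\B(z,C\delta)$, the functions $\n(y)-\n(z)$ and $\<y-z,\n(z)\>/\delta$ are $O(\delta^\gamma)$ and have bounded $C^\gamma$ seminorms. Hence $\|g\|_\infty=O(\delta^\gamma)$ and $\|g\|_{C^\gamma}=O(1)$, so $\|g\|_{C^{\gamma/2}}\to0$ as $\delta\to0$. If $u$ is given by (E1), then $\phi_0-u\in\N$, and its gradient at $z$ tends to $e$.
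\end{proof}

We fix such a $\Psi$. It follows that $\nabla\Psi(x)$ has a left inverse $G(x)$ that is $\gamma$-H\"older in $x$, and that for some $r_0>0$,
\begin{equation}\label{e:bilip}
|x-y|\le C|\Psi(x)-\Psi(y)|\qquad\text{if }|x-y|\le r_0 .
\end{equation}
If $z\in\prt D$ and $v$ is tangent at $z$, then $\nabla h(z)v=0$, so
\begin{equation}\label{e:G}
v=G(z)\big(\nabla\Phi(z)v,\,0\big).
\end{equation}

\subsection{Probability}
Let $b:\R^n\to\R^n$ be a $C^1$ function with compact support, and let $\G=\frac12\Delta+b\cdot\nabla$. Let $B$ be an $(\F_t)$-Brownian motion in $\R^n$, starting at $0$. A solution of the Skorokhod equation
\begin{equation}\label{e:sk}
X_t=x+B_t+\int_0^tb(X_s)\,ds+\int_0^t\n(X_s)\,dL_s
\end{equation}
is a continuous adapted pair $(X,L)$ such that $X_t\in\ol D$, $L_0=0$, and $L$ is nondecreasing and increases only when $X\in\prt D$. The following bound is a version of \cite[Lemma 3.2]{B}.

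\begin{lemma}\label{l:osc}
There is $r_1>0$ with the following property. If $B+\int b(X)\,ds$ oscillates by at most $r\le r_1$ on a time interval, then on that interval $L$ increases by at most $2r$ and $X$ oscillates by at most $3r$.
\end{lemma}

\begin{proof}
Choose $r_1$ so that $|\n(y)-\n(z)|\le1/5$ and $|\<y-z,\n(z)\>|\le|y-z|/5$ for $y,z\in\prt D$ with $|y-z|\le4r_1$. Let $z=X_s$ be the first boundary point visited in the interval. Let $t\ge s$ be a boundary time before $X$ leaves $\B(z,4r_1)$, and let $\ell=L_t-L_s$. Then $\frac45\ell-r\le\<X_t-z,\n(z)\>\le\frac15(r+\ell)$, so $\ell\le2r$. Thus $X$ does not leave the ball, and both bounds follow.
\end{proof}

In smooth domains \eqref{e:sk} has a unique strong solution \cite{LS}. We can approximate $D$ by smooth domains in the $C^1$ sense, with a common $r_1$. Lemma \ref{l:osc} then gives tightness, and \eqref{e:sk} passes to uniform limits. So for any $x,y\in\ol D$ there is a pair of solutions from $x$ and $y$, driven by one Brownian motion on one filtered space. For the same reason, such pairs in $D$ form a tight family that is closed under weak limits.

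If $\phi\in C^1(\ol D)\cap C^2(D)$ and $\Delta\phi$ extends continuously to $\ol D$, then
\begin{equation}\label{e:ito}
d\phi(X_t)=\nabla\phi(X_t)\,dB_t+\G\phi(X_t)\,dt+\prt_\n\phi(X_t)\,dL_t .
\end{equation}
To see this, localize $\phi$ with a partition of unity, apply It\^o's formula to small inward translates of each piece, and pass to the limit. In particular, let
\[
\zeta_t=h(x)+\int_0^t\nabla h(X_s)\,dB_s+\int_0^t\G h(X_s)\,ds .
\]
Then $h(X_t)=\zeta_t+\int_0^t\prt_\n h(X_s)\,dL_s$, and Skorokhod's lemma gives
\begin{equation}\label{e:1d}
h(X_t)=\zeta_t-\min\Big(0,\ \min_{s\le t}\zeta_s\Big).
\end{equation}

\begin{lemma}\label{l:supp}
Almost surely, the set $\{t:X_t\in\prt D\}$ has Lebesgue measure zero and is the support of $dL$. If $T$ is a stopping time with $X_T\in\prt D$, then $L$ increases immediately after $T$, a.s.
\end{lemma}

\begin{proof}
The occupation times formula for $h(X)$ shows that the set is null, because $|\nabla h|>0$ on $\prt D$. Just after $T$, the process $\zeta$ has bounded drift and its quadratic variation grows at a rate bounded below. So it goes below $\zeta_T$ immediately, and $L$ must increase. Applying this to the first boundary time after each rational time identifies the support.
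\end{proof}

Let $\tau$ be the hitting time of $\prt D$, and let $\sigma_r=\inf\{t:L_t\ge r\}$. We call the components of $\{t\ge0:X_t\in D\}$ excursion intervals, and we write $\RR$ for the countable set of their right endpoints. For $t\ge\tau$ let $g_t=\sup\{s\le t:X_s\in\prt D\}$. No $\sigma_r$ with $r>0$ belongs to $\RR$. A fixed time is a.s.\ not in $\RR$, since exit times from $D$ have no atoms. If $b=0$ then $\zeta_t/t\to-1/2$, so every $\sigma_r$ is finite.

Finally we recall the approximations of \cite{BL}. Let $b=0$, let $\prt D$ be $C^2$, and fix $r,\eps>0$. List in order the excursion intervals $(s_k,t_k)\subset[\tau,\sigma_r]$, $1\le k\le m$, for which $|X_{t_k}-X_{s_k}|\ge\eps$. Put $x_k=X_{t_k}$, $\ell_k=L_{t_k}$, $x_0=X_\tau$, $\ell_0=0$, $\ell_{m+1}=r$, and
\begin{equation}\label{e:BL}
\A^\eps_r=e^{(\ell_{m+1}-\ell_m)\sh(x_m)}\pi_{x_m}\cdots e^{(\ell_1-\ell_0)\sh(x_0)}\pi_{x_0}.
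\end{equation}
The next condition is imposed throughout \cite{B}. We use it only where we say so.

\begin{assumption}\label{a:A}
For each $z\in\prt D$, the set $\{y\in\prt D:\n(y)\perp\n(z)\}$ has surface measure zero.
\end{assumption}

\section{Differentiability of the flow in the starting point}

\begin{theorem}\label{t:main}
Let $D$ be a bounded $C^{1,\gamma}$ domain with $\gamma>1/2$. The solutions $X^y$ of \eqref{e:sk}, $y\in\ol D$, have a version that is continuous in $(y,t)$. Fix $x\in D$ and write $X=X^x$. There is an adapted c\`adl\`ag process $A_t$ of $n\times n$ matrices with the following properties.

{\rm(i)} With probability one, for all $t\notin\RR$, and in particular for all finite $\sigma_r$, $r>0$,
\[
X^{x+v}_t-X_t=A_tv+o(|v|)\qquad\text{as }v\to0 .
\]
For all $t\in\RR$ we have $A_t=\pi_{X_t}A_{t-}$ and
\[
X^{x+v}_t-X_t=A_tv+\<A_{t-}v,\n(X_t)\>^+\,\n(X_t)+o(|v|).
\]

{\rm(ii)} The process $A$ is the only adapted c\`adl\`ag process such that $A_0=I$, the range of $A_t$ is tangent to $\prt D$ at $X_t$ whenever $X_t\in\prt D$, and $V_t=A_tv$ satisfies
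\begin{equation}\label{e:lin}
d\big(\nabla\phi(X_t)V_t\big)=\<\nabla^2\phi(X_t)V_t,dB_t\>+\nabla(\G\phi)(X_t)V_t\,dt
\end{equation}
for all $\phi\in\N$ and $v\in\R^n$. It solves $dA_t=\nabla b(X_t)A_t\,dt$ on each excursion interval, and $\bE\sup_{t\le T}\|A_t\|^p<\infty$ for all $p,T<\infty$.
\end{theorem}

The second formula in (i) shows that the times in $\RR$ have to be excluded. For example, it is not linear in $v$ at $t=\tau$.

We divide the proof into five lemmas, and we assume $\gamma>1/2$ in all of them. The role of this assumption is to control
\[
\Theta_t=\int_0^t\rho(X_s)^{2\gamma-2}\,ds .
\]
We will use Khasminskii's lemma in the following form. Let $K$ be continuous, adapted and nondecreasing. If $\bE(K_T-K_{S'}\mid\F_{S'})\le a$ for all stopping times $S'\in[S,T]$, then $\bE((K_T-K_S)^k\mid\F_S)\le k!\,a^k$.

\begin{lemma}\label{l:occ}
For bounded stopping times $S\le T$,
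\begin{equation}\label{e:occ}
\bE(\Theta_T-\Theta_S\mid\F_S)\le C\,\bE\big(|h(X_T)^{2\gamma}-h(X_S)^{2\gamma}|+T-S\mid\F_S\big).
\end{equation}
Moreover, $\bE(\Theta_t-\Theta_s)^k\le C_k(t-s)^{k/2}$ for $0\le t-s\le1$, and $\bE e^{\lambda\Theta_t}\le C_{\lambda,t}$ for all $\lambda,t$. The constants do not depend on the starting point.
\end{lemma}

\begin{proof}
Apply It\^o's formula to $(h(X)+\eps)^{2\gamma}$. The local time term is nonnegative and can be dropped, and the term containing $\G h$ is at most $C(T-S)$ in absolute value. The second order term is $\gamma(2\gamma-1)\int(h+\eps)^{2\gamma-2}|\nabla h|^2ds$. Since $\rho^{2\gamma-2}\le C(1+h^{2\gamma-2}|\nabla h|^2)$, letting $\eps\to0$ gives \eqref{e:occ}.

If $T-S\le t\le1$, the right side of \eqref{e:occ} is at most $C\sqrt t$, by Lemma \ref{l:osc}. Khasminskii's lemma gives the moment bounds. It also bounds the conditional exponential moments over intervals that are short enough, and we iterate this bound.
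\end{proof}

\begin{lemma}\label{l:mom}
If $X$ and $Y$ are solutions from $x$ and $y$ driven by the same Brownian motion, then for all $p\ge1$ and $T<\infty$,
\[
\bE\sup_{t\le T}|X_t-Y_t|^p\le C|x-y|^p .
\]
\end{lemma}

\begin{proof}
Let $U=\Psi(Y)-\Psi(X)$, stopped at the first time $S$ when $|X-Y|\ge r_0$. We may assume $|x-y|<r_0$. By \eqref{e:hess} and \eqref{e:bilip}, before $S$,
\begin{equation}\label{e:coef}
|\nabla\Psi(Y)-\nabla\Psi(X)|+|\G\Psi(Y)-\G\Psi(X)|\le C|X-Y|\rho(X)^{\gamma-1}\le C|U|\rho(X)^{\gamma-1}.
\end{equation}
The first inequality holds after $S$ as well. In \eqref{e:ito}, only the last coordinate of $\Psi$ has a local time term. Its contribution to $d|U|^2$ is
\[
-2h(X)\,\prt_\n h(Y)\,dL^Y-2h(Y)\,\prt_\n h(X)\,dL^X\le0 .
\]
Hence $e^{-\lambda\Theta}|U|^{4p}$ is a nonnegative supermartingale for some $\lambda=\lambda(p)$. The maximal inequality gives $\bE\sup_te^{-\lambda\Theta_t/2}|U_t|^{2p}\le2|U_0|^{2p}$. By the Cauchy--Schwarz inequality and Lemma \ref{l:occ}, $\bE\sup_{t\le T}|U_t|^p\le C|U_0|^p$. Since $D$ is bounded, $\sup_{t\le T}|X_t-Y_t|\le C\sup_{t\le T}|U_t|$, whether or not $S\le T$.
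\end{proof}

Taking $x=y$ recovers pathwise uniqueness, the theorem of \cite{BB}. By the Yamada--Watanabe theorem, the solutions are strong. Kolmogorov's criterion then gives a continuous version of $(y,t)\mapsto X^y_t$. Define
\[
Z^y_t=\Psi(y)+\int_0^t\nabla\Psi(X^y_s)\,dB_s+\int_0^t\G\Psi(X^y_s)\,ds=\big(\Phi(X^y_t),\,\zeta^y_t\big).
\]

\begin{lemma}\label{l:frechet}
For each $T$, the map $y\mapsto Z^y\in C([0,T];\R^{N+1})$ has a continuous version. For every $x\in D$, this version is a.s.\ Fr\'echet differentiable at $x$.
\end{lemma}

\begin{proof}
By the Burkholder--Davis--Gundy inequality, \eqref{e:coef}, and Lemmas \ref{l:occ} and \ref{l:mom},
\[
\bE\big|(Z^y_t-Z^z_t)-(Z^y_s-Z^z_s)\big|^p\le C|y-z|^p\,|t-s|^{p/4}.
\]
Take $p>\max(8,n)$ and let $E=W^{1/8,p}([0,T];\R^{N+1})$. This space is separable and reflexive, and it embeds in the space of continuous paths. The last estimate gives $\bE\|Z^y-Z^z\|_E^p\le C|y-z|^p$. So $Z$ has a version that is continuous in $E$.

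For a ball $D'$ with closure in $D$, the difference quotients of $Z$ are bounded in the reflexive space $L^p(D'\times\Omega;E)$. Their weak limits are distributional derivatives, so $Z\in W^{1,p}(D';E)$ a.s. Since $p>n$, Morrey's inequality shows that $Z$ is Fr\'echet differentiable at every $L^p$-Lebesgue point of its weak gradient. The proof in \cite[Section 6.2]{EG} applies unchanged to Bochner integrals. By Fubini's theorem, the lemma holds for almost every $x$.

Now fix any $x\in D$ and a small $\eta>0$. Let $\widehat X^y$ solve \eqref{e:sk} without the reflection term. It is $C^1$ in $y$, uniformly on $[0,\eta]$, and $\widehat X^x_\eta$ has a density by Girsanov's theorem. Let $\widetilde Z$ be constructed from $B_{\eta+\cdot}-B_\eta$ as $Z$ was from $B$. On the event that $\widehat X^x$ stays in $D$ during $[0,\eta]$, pathwise uniqueness and continuity give, for all $y$ near $x$,
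\[
Z^y_t=\Psi(\widehat X^y_t)\quad(t\le\eta),\qquad Z^y_{\eta+t}=\widetilde Z_t^{\widehat X^y_\eta}\quad(t\ge0).
\]
The field $\widetilde Z$ is independent of $\widehat X^x_\eta$, so on this event it is a.s.\ differentiable at that point. By the chain rule, $Z$ is differentiable at $x$. The probability of the event tends to $1$ as $\eta\to0$.
\end{proof}

Denote the derivative of $Z$ at $x$ by $(\dot\Phi_t,\dot\zeta_t)$. It is continuous in $t$ and adapted. By continuity, the identity $Z^y=(\Phi(X^y),\zeta^y)$ and formula \eqref{e:1d} hold for all $y$ simultaneously. The map in \eqref{e:1d} is Lipschitz in the supremum norm, so \eqref{e:bilip} yields
\begin{equation}\label{e:Ov}
\sup_{t\le T}|X^{x+v}_t-X_t|=O(|v|)\qquad\text{as }v\to0,\ \text{a.s.}
\end{equation}

\begin{lemma}\label{l:A}
There is an adapted c\`adl\`ag process $A$ satisfying Theorem \ref{t:main}(i). Its range is tangent to $\prt D$ whenever $X_t\in\prt D$.
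\end{lemma}

\begin{proof}
Add an isolated time $-1$. Put $\zeta^y_{-1}=0$ for all $y$, $\dot\zeta_{-1}=0$, and $g_t=-1$ for $t<\tau$. Then \eqref{e:1d} reads $h(X^y_t)=\zeta^y_t-\min\zeta^y_s$, where $s$ ranges over $\{-1\}\cup[0,t]$. Let $\mathcal M_t$ be the set of minimizers when $y=x$. By Lemma \ref{l:frechet} and compactness,
\begin{equation}\label{e:danskin}
h(X^{x+v}_t)-h(X_t)=\dot\zeta_tv-\min_{s\in\mathcal M_t}\dot\zeta_sv+o(|v|).
\end{equation}
A time $s\in[0,t]$ lies in $\mathcal M_t$ exactly when $X_s\in\prt D$ and $L_s=L_t$, and $-1\in\mathcal M_t$ exactly when $L_t=0$. By Lemma \ref{l:supp}, $\mathcal M_t=\{g_t\}$ for $t\notin\RR$, and $\mathcal M_t=\{g_{t-},t\}$ for $t\in\RR$.

Let $\eta_t=\dot\zeta_t-\dot\zeta_{g_t}$, which is c\`adl\`ag, and define $A_t=G(X_t)(\dot\Phi_t,\eta_t)$. By \eqref{e:Ov},
\begin{equation}\label{e:taylor}
\Psi(X^{x+v}_t)-\Psi(X_t)=\nabla\Psi(X_t)(X^{x+v}_t-X_t)+o(|v|).
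\end{equation}
For $t\notin\RR$, the left side equals $(\dot\Phi_t,\eta_t)v+o(|v|)$. Applying $G(X_t)$ proves the first formula in (i). It also follows that $\nabla\Psi(X_t)A_t=(\dot\Phi_t,\eta_t)$ for $t\notin\RR$, and hence for all $t$ by right continuity. At boundary times $\eta_t=0$, so the range of $A_t$ is tangent.

Let $t\in\RR$ and $\n=\n(X_t)$. We have
\[
\nabla\Psi(X_t)A_{t-}=(\dot\Phi_t,\eta_{t-}),\qquad
\nabla\Psi(X_t)A_t=(\dot\Phi_t,0),\qquad
\nabla\Psi(X_t)\n=(0,\prt_\n h(X_t)).
\]
Thus $\eta_{t-}v=\prt_\n h(X_t)\<A_{t-}v,\n\>$ and, by injectivity, $A_t=\pi_{X_t}A_{t-}$. The right side of \eqref{e:danskin} is now $(\eta_{t-}v)^++o(|v|)$. Together with \eqref{e:taylor}, this gives the second formula in (i).
\end{proof}

\begin{lemma}\label{l:lin}
Let $\phi\in\HH$, and suppose that $\prt_\n\phi=0$ on $\prt D\cap O$ for an open set $O$. Let $S\le T$ be finite stopping times such that $X_t\in O$ for $t\in[S,T]$. Then \eqref{e:lin} holds on $[S,T]$.
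\end{lemma}

\begin{proof}
Let $Y=X^{x+\eps v}$. Subtract \eqref{e:ito} for $X$ from \eqref{e:ito} for $Y$, and divide by $\eps$. For small $\eps$, the process $Y$ also stays in $O$ on $[S,T]$, so there are no local time terms. By Lemma \ref{l:A}, $(\phi(Y_t)-\phi(X_t))/\eps\to\nabla\phi(X_t)V_t$ for every $t\in[S,T]$. This includes $t\in\RR$, because there $\nabla\phi(X_t)\n(X_t)=0$.

The two integrands converge to those in \eqref{e:lin} whenever $X_t\in D$. By \eqref{e:hess} and \eqref{e:Ov}, they are bounded by a finite random multiple of $\rho(X_t)^{\gamma-1}$. Since $\Theta_T<\infty$, they converge in $L^2([S,T],dt)$, a.s. Hence the integrals converge in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Part (i) and the tangency are Lemma \ref{l:A}. Equation \eqref{e:lin} is Lemma \ref{l:lin} with $O=\R^n$. The moment bound follows from Lemma \ref{l:mom} and Fatou's lemma. Taking in \eqref{e:lin} functions $\phi\in C_c^\infty(D)$ that are linear on large compact subsets of $D$, we see that any solution satisfies $dV=\nabla b(X)V\,dt$ on excursion intervals.

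For uniqueness, let $V$ be the difference of two solutions applied to $v$, and let $\xi=\nabla\Phi(X)V$. The process $\xi$ is continuous, and $V=0$ before $\tau$. For $t\ge\tau$, the ordinary differential equation and \eqref{e:G} give $|V_t|\le Ce^{Ct}|\xi_{g_t}|$. Fix $t_0$ and let $S=\inf\{t:\xi_t\ne0\}\wedge t_0$. Let $T\le t_0$ be the first time after $S$ at which $|\xi|=1$ or $\Theta-\Theta_S=\eps$, with $T=t_0$ if there is none. By \eqref{e:lin}, \eqref{e:hess} and Doob's inequality,
\[
\bE\sup_{t\le T}|\xi_t|^2\le C\eps\,\bE\sup_{t\le T}|\xi_t|^2 .
\]
For small $\eps$ this forces $\xi=0$ on $[0,T]$. Since $T>S$ on $\{S<t_0\}$, we get $S=t_0$ a.s. Thus $V=0$.
\end{proof}

\section{The multiplicative functional}

In this section $b=0$, so $A$ is constant on each excursion interval.

\begin{theorem}\label{t:mf}
Let $D$, $x$ and $A$ be as in Theorem \ref{t:main}.

{\rm(i)} Almost surely, $A_t$ has rank $n-1$ for every $t\ge\tau$ such that no excursion interval $(s,s')\subset[\tau,t]$ has $\n(X_s)\perp\n(X_{s'})$. Under Assumption \ref{a:A}, $A_t$ has rank $n-1$ for all $t\ge\tau$, a.s.

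{\rm(ii)} If $\prt D$ is $C^2$, then for each $r>0$ we have $\lim_{\eps\to0}\A_r^\eps=A_{\sigma_r}$, a.s.
\end{theorem}

Theorems \ref{t:main}(i) and \ref{t:mf}(ii) together contain the main theorem of \cite{B}, without Assumption \ref{a:A}.

We begin with estimates for a single short step. Let $\delta>0$ be small. Let $T$ be a finite stopping time with $X_T\in\prt D$, and let $T'$ be the first exit time from $\B(X_T,\delta)$ after $T$. Let $v$ be an $\F_T$-measurable vector such that $V=Av$ satisfies $|V_T|\le1$. Put $\ol T=T'\wedge\inf\{t\ge T:|V_t|\ge2\}$. We write $\bE_T$ and $\bP_T$ for conditioning on $\F_T$.

\begin{lemma}\label{l:step}
For every $p\ge1$,
\begin{gather*}
\bE_T(T'-T)^p\le C\delta^{2p},\qquad \bE_T(\Theta_{T'}-\Theta_T)^p\le C\delta^{2\gamma p},\qquad
\bE_T\sup_{T\le t\le\ol T}|V_t-V_T|^p\le C\delta^{\gamma p},\\
\bE_T(L_{T'}-L_T)\le C\delta,\qquad \bP_T(L_{T'}-L_T\ge\delta/16)\ge c .
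\end{gather*}
\end{lemma}

\begin{proof}
Let $\n=\n(X_T)$. On $[T,T']$ the increments of $\<X,\n\>$ dominate those of $\<B,\n\>$. So the expected time remaining until $T'$ is always at most $C\delta^2$. Also $h(X)\le C\delta$ on this interval. The first two bounds follow from \eqref{e:occ} and Khasminskii's lemma. The fourth follows from \eqref{e:ito} for $h$.

With conditional probability at least $c$, the process $B$ oscillates by less than $\delta/4$ on $[T,T+\delta^2]$ and $\<B_{T+\delta^2}-B_T,\n\>\le-\delta/8$. In that case $T'>T+\delta^2$ by Lemma \ref{l:osc}. Since $\<z-X_T,\n\>\ge-\delta/16$ on $\ol D\cap\B(X_T,\delta)$, the fifth bound follows.

Let $\xi=\nabla\Phi(X)V$. By \eqref{e:lin}, \eqref{e:hess} and the first two bounds, $\bE_T\sup_{[T,\ol T]}|\xi_t-\xi_T|^p\le C\delta^{\gamma p}$. By \eqref{e:G}, $V_t=V_{g_t}=G(X_{g_t})(\xi_{g_t},0)$. As $G$ is $\gamma$-H\"older, $|V_t-V_T|\le C\delta^\gamma+C|\xi_{g_t}-\xi_T|$. This gives the third bound.
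\end{proof}

\begin{lemma}\label{l:curv}
If $\prt D$ is $C^2$, then, uniformly in $T$ and $v$,
\[
\bE_T\big|\pi_{X_T}(V_{\ol T}-V_T)-(L_{\ol T}-L_T)\,\sh(X_T)V_T\big|=o(\delta).
\]
\end{lemma}

\begin{proof}
We may take $\gamma=3/4$. Choose a point $q$ within distance $\delta$ of $X_T$ from a fixed finite $\delta$-net of $\prt D$. We work on the $\F_T$-measurable event that $q$ is a given point of the net. Let $e$ be a unit tangent vector at $q$, and consider the harmonic polynomial
\[
P(z)=\<e,z-q\>-\<\sh(q)e,z-q\>\,\<\n(q),z-q\>.
\]
Its Hessian is constant, and $\nabla^2P\,\n(q)=-\sh(q)e$. The function $\prt_\n P$ is $C^1$ on $\prt D$ and vanishes at $q$. Its derivative at $q$ in a tangent direction $w$ is $-\<\sh(q)e,w\>+\<e,\sh(q)w\>=0$.

Multiply $\prt_\n P$ by a cutoff that equals $1$ on $\B(q,3\delta)$ and vanishes outside $\B(q,4\delta)$. The product $g$ has supremum $o(\delta)$ and Lipschitz constant $o(1)$, uniformly in $q$ and $e$. So the function $u$ given by (E1) satisfies $\|u\|_\HH=o(\delta^{1-\gamma})$.

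Apply Lemma \ref{l:lin} to $\phi=P-u$ on $[T,\ol T]$. By Lemma \ref{l:step} and \eqref{e:hess}, the terms containing $u$ add up to $O(\|u\|_\HH\delta^\gamma)=o(\delta)$ in conditional $L^1$ norm. In the same sense, therefore,
\begin{align*}
o(\delta)&=\nabla P(X_{\ol T})V_{\ol T}-\nabla P(X_T)V_T-\int_T^{\ol T}\<\nabla^2P\,V_t,dB_t\>\\
&=\nabla P(X_{\ol T})(V_{\ol T}-V_T)+\int_T^{\ol T}\<\nabla^2P\,V_T,\n(X_t)\>\,dL_t-\int_T^{\ol T}\<\nabla^2P\,(V_t-V_T),dB_t\>\\
&=\<e,V_{\ol T}-V_T\>-(L_{\ol T}-L_T)\<e,\sh(q)V_T\>+O(\delta^{1+\gamma}).
\end{align*}
Let $e$ run through a tangent basis at $q$. Replacing $q$ by $X_T$ costs another $o(\delta)$.
\end{proof}

The next lemma is deterministic, and its proof follows Young \cite{Y}. Let $\prt D$ be $C^2$, and let $y:[0,r]\to\prt D$ be c\`adl\`ag. For a partition $\PP=\{0=\ell_0<\dots<\ell_{m+1}=r\}$, let $|\PP|$ be the maximum over $k$ of $\ell_{k+1}-\ell_k$ plus the oscillation of $y$ on $[\ell_k,\ell_{k+1})$. Put
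\[
M(s,t)=\pi_{y(t)}\Big(I+\int_s^t\sh(y(u))\,du\Big)\pi_{y(s)},\qquad
M(\PP)=M(\ell_m,\ell_{m+1})\cdots M(\ell_0,\ell_1).
\]

\begin{lemma}\label{l:young}
If $y$ has finite $p$-variation for some $p\in[1,2)$, then $M(\PP)$ converges as $|\PP|\to0$. The limit is unchanged if the middle factor of each $M(s,t)$ is replaced by $I+(t-s)\sh(y(s))$ or by $e^{(t-s)\sh(y(s))}$.
\end{lemma}

\begin{proof}
All the products have norm at most $e^{Cr}$. The replacements change each factor by $o(1)(t-s)$, so the second claim follows from the first.

Fix $q\in(p,2)$. Let $\omega(s,t)$ be $(t-s)^q$ plus the $q$-th power of the $q$-variation of $y$ on $[s,t]$. This function is superadditive. Since $\pi_z=I-\n(z)\n(z)^T$ and $|\pi_z\n(z')|\le C|z-z'|$, we have for $s<u<t$,
\begin{equation}\label{e:defect}
\|M(u,t)M(s,u)-M(s,t)\|\le C\,\omega(s,u)^{1/q}\omega(u,t)^{1/q}.
\end{equation}
In a partition of $[s,s']$ with $j$ interior points, some interior point has neighbors $a<a'$ with $\omega(a,a')\le2\omega(s,s')/j$. Removing such points one at a time, we see that the product differs from $M(s,s')$ by at most $C\omega(s,s')^{2/q}$.

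Now let $[s,t]$ be an interval of $\PP$, and let $s'$ be the last point before $t$ in a refinement of $\PP$. Remove the points in $(s,s')$ as above, and then remove $s'$ using \eqref{e:defect}. The total change is at most $C\omega(s,s')^{2/q-1}\omega(s,t)$, and $\omega(s,s')\le C|\PP|^{q-p}$. Summing over the intervals of $\PP$, we find that refinement changes $M(\PP)$ by at most $C|\PP|^{(q-p)(2/q-1)}$. Any two partitions have a common refinement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mf}]
Fix $r>0$. Let $T_0=\tau$, and let $T_{k+1}$ be the first boundary time at or after $T_k'$. Put $x_k=X_{T_k}$, and let $m_\delta$ be the number of $k$ with $T_k<\sigma_r$. By the last bound in Lemma \ref{l:step},
\begin{equation}\label{e:count}
\bE\,m_\delta\le C/\delta .
\end{equation}

(i) For $t\ge\tau$ the range of $A_t=A_{g_t}$ lies in a tangent space, so the rank is at most $n-1$. It equals $n-1$ at $\tau$. If $A_{T_k}$ has rank $n-1$, choose $\F_{T_k}$-measurable vectors $v_1,\dots,v_{n-1}$ whose images under $A_{T_k}$ are orthonormal. Apply Lemma \ref{l:step} with $p(\gamma-1/2)\ge2$. With conditional probability at least $1-C\delta^2$, each $A_tv_i$ stays within $\delta^{1/2}$ of $A_{T_k}v_i$ on $[T_k,T'_k]$. Then the rank is $n-1$ on $[T_k,T'_k]$, and hence on $[T_k,T_{k+1})$.

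If $T_{k+1}>T'_k$, then $T_{k+1}$ ends an excursion interval $(s,T_{k+1})$, and $A_{T_{k+1}}=\pi_{x_{k+1}}A_s$. The projection is injective on the tangent space at $X_s$ unless $\n(X_s)\perp\n(x_{k+1})$. By induction and \eqref{e:count}, the first assertion holds for all $t\le\sigma_r$ outside an event of probability $C\delta$. Let $\delta\to0$ and then $r\to\infty$.

For the second assertion, apply the Markov property at a rational time inside an excursion. Harmonic measure is absolutely continuous with respect to surface measure \cite{D}. So under Assumption \ref{a:A}, a.s.\ no excursion joins points with orthogonal normals.

(ii) Let $y(\ell)=X_{\sigma_{\ell+}}$ for $\ell<r$, and $y(r)=X_{\sigma_r}=y(r-)$. By Lemma \ref{l:supp}, the points $L_{T_k}$ with $T_k<\sigma_r$, together with $r$, form a partition $\PP_\delta$, and $y(L_{T_k})=x_k$. On each half-open interval of $\PP_\delta$, the oscillation of $y$ is at most $2\delta$. So at most $m_\delta$ increments of $y$ over non-overlapping intervals can exceed $2\delta$. The $3/2$-variation of $y$ is therefore finite a.s., because $\bE\sum_j2^{-3j/2}m_{2^{-j}}<\infty$ by \eqref{e:count}.

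Harmonic measure has no atoms, so every excursion from the boundary produces a jump of $y$. By Lemma \ref{l:supp}, these jumps are dense in $[0,r]$. It follows that $|\PP_\delta|\to0$ as $\delta\to0$. It also follows that the partitions used in \eqref{e:BL}, which consist of the times of jumps of size at least $\eps$, satisfy $|\PP|\to0$ as $\eps\to0$. By Lemma \ref{l:young}, $\A^\eps_r$ and $M(\PP_\delta)$ converge a.s.\ to the same limit. The final projection $\pi_{y(r)}$, which is absent from \eqref{e:BL}, does not matter because $y(r)=y(r-)$.

It remains to identify the limit. Let $V=Av$ with $v$ deterministic. By scaling $v$, we may work on the event $\{\sup_{t\le\sigma_r}|V_t|\le1\}$. Consider $k<m_\delta-1$. Then $\ol T_k=T_k'$, $L_{T'_k}=L_{T_{k+1}}$ and $V_{T_{k+1}}=\pi_{x_{k+1}}V_{T'_k}$. The vector $V_{T'_k}$ is tangent at a point within distance $\delta$ of $x_k$, so $|\<V_{T'_k},\n(x_k)\>|\le C\delta$. Hence
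\[
\big|V_{T_{k+1}}-\pi_{x_{k+1}}\big(I+(L_{T_{k+1}}-L_{T_k})\sh(x_k)\big)V_{T_k}\big|\le E_k+C\delta\,|x_{k+1}-x_k|,
\]
where $E_k$ is the random variable estimated in Lemma \ref{l:curv}. By that lemma and \eqref{e:count}, $\sum_kE_k\to0$ in probability. By H\"older's inequality, $\delta\sum_k|x_{k+1}-x_k|$ is at most $\delta m_\delta^{1/3}$ times the $3/2$-variation of $y$, so it also tends to $0$ in probability.

For the last index $k=m_\delta-1$ we have $\sigma_r\le T_k'$, because $\sigma_r\notin\RR$. So $\bE|V_{\sigma_r}-V_{T_k}|^2\le C\delta^{2\gamma-1}$ on our event, by Lemma \ref{l:step} and \eqref{e:count}. Finally, $V_{T_0}=\pi_{x_0}v$ and all partial products are bounded. Telescoping gives $M(\PP_\delta)v\to V_{\sigma_r}$ in probability.
\end{proof}

\section{The critical exponent}

We keep $b=0$. Given $x\in D$, $r_*>0$ and $\ell>0$, let $L$ be the local time of $X^x$, and put
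\[
\tau_*=\inf\{t:|B_t|\ge r_*\},\qquad I_\ell=\{t\le\tau_*:L_t\ge\ell\}.
\]
We use the conventions $\sup\emptyset=0$ and $\inf\emptyset=\infty$.

\begin{theorem}\label{t:sharp}
{\rm(i)} Pathwise uniqueness holds for \eqref{e:sk} in every bounded $C^{1,1/2}$ domain.

{\rm(ii)} For every $n\ge2$ there exist a bounded $C^{1,1/2}$ domain $D$, $x\in D$, $r_*>0$ and two linearly independent vectors $v$ such that, for each of them and each $\ell>0$,
\[
\sup_{t\in I_\ell}\ \eps^{-1}|X^{x+\eps v}_t-X^x_t|\to0\qquad\text{in probability as }\eps\downarrow0 .
\]
No two boundary points visited by $X^x$ before $\tau_*$ have orthogonal normals.

{\rm(iii)} For every $n\ge6$ there exist a bounded $C^{1,1/2}$ domain $D$, $x\in D$, $r_*>0$ and a vector $v$ such that, for each $\ell>0$,
\[
\inf_{t\in I_\ell}\ \eps^{-1}|X^{x+\eps v}_t-X^x_t|\to\infty\qquad\text{in probability as }\eps\downarrow0 .
\]

{\rm(iv)} For every $n\ge6$ and $\gamma<1/2$ there exist a bounded $C^{1,\gamma}$ domain $D$ and $x\in D$ for which \eqref{e:sk} has two different solutions driven by the same Brownian motion.

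In {\rm(ii)} and {\rm(iii)}, for all small $\ell$ we have $\bP(\sigma_\ell\in I_\ell)>0$, and $\bP(t\in I_\ell)>0$ for every $t>0$.
\end{theorem}

So in (ii) any derivative has rank at most $n-2$ at the times in $I_\ell$, in contrast with Theorem \ref{t:mf}(i). In (iii), no version of the flow is differentiable at those times.

We now construct the domains. Write $z=(z',z_n)$ and $m=n-1$. Let $k_1,k_2,\dots$ be a periodic sequence of unit vectors in $\R^m$. For unit vectors $\theta\in\R^m$, let
\[
P_j(\theta)=\<k_j,\theta\>^2-2\<k_j,\theta\>^4 .
\]
We need a sign $\varsigma=\pm1$ and $c_0>0$ such that the average of $\varsigma P_j(\theta)$ over a period is at least $c_0$, for every $\theta$. There are two cases.
\begin{itemize}
\item If $m=1$, then $P_j=-1$, and we take $\varsigma=-1$.
\item If $m\ge5$, we take $\varsigma=1$. The average of $\<k,\theta\>^2-2\<k,\theta\>^4$ over the unit sphere is $(m-4)/(m(m+2))>0$. So it suffices to let $k_j$ cycle through a finite set that approximates the uniform measure well enough.
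\end{itemize}

Let $\beta\ge2$, $\gamma\in[1/4,1/2]$, and let $\kappa>0$ be small. Until these parameters are fixed at the end of the proof of Lemma \ref{l:lyap}, constants do not depend on them unless indicated. Put $\lambda_j=\beta^j$ and, for $s\ge0$,
\begin{align*}
F(z',s)&=\kappa\sum_{j\ge1}\lambda_j^{-1-\gamma}e^{-\lambda_js}\cos(\lambda_j\<k_j,z'\>),\\
u(z',s)&=\kappa\sum_{j\ge1}\lambda_j^{-1-\gamma}e^{-\lambda_js}\sin(\lambda_j\<k_j,z'\>)\,k_j .
\end{align*}
Both functions are harmonic, and $\prt_su=\nabla'F$, where $\nabla'$ is the gradient in $z'$. We will repeatedly use the bound $\sum_j\lambda_j^\alpha e^{-\lambda_js}\le Cs^{-\alpha}$ for $1/2\le\alpha\le3$. We have
\begin{equation}\label{e:Fbounds}
\|\nabla F\|_{C^\gamma}+\|\nabla u\|_{C^\gamma}\le C\kappa,\qquad
|\nabla^{1+i}F|+|\nabla^{1+i}u|\le C\kappa s^{\gamma-i}\quad(i=1,2).
\end{equation}
Let $f=F(\cdot,0)$ and $z_*=(0,f(0))$. Let $D$ be any bounded $C^{1,\gamma}$ domain that coincides with $\{z_n>f(z')\}$ near $z_*$. The map $\Xi(z',s)=(z',s+F(z',s))$ is a diffeomorphism from the upper half-space onto the region above the graph. Let $s(z)$ be the last coordinate of $\Xi^{-1}(z)$.

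In the next three lemmas, $\Phi$ and $h$ denote the following local coordinates.

\begin{lemma}\label{l:local}
Near $z_*$ there are harmonic functions $\Phi$, with values in $\R^m$, and $h$, with values in $\R$, which are $C^{1,\gamma}$ up to $\prt D$ and satisfy $\prt_\n\Phi=0$ and $h=0$ on $\prt D$. Moreover,
\[
\|\Phi(z)-z'\|_{C^{1,\gamma}}\le C\kappa,\qquad
\nabla^2\Phi=(\nabla^2u)\circ\Xi^{-1}+O(\kappa^2s^{\gamma-1}),
\]
and $h=s\,(1+O(\kappa))$, $|\nabla h|=1+O(\kappa)$.
\end{lemma}

\begin{proof}
Under $\Xi$, the Laplace equation becomes $\dv(a\nabla\,\cdot)=0$ and the Neumann condition becomes the conormal condition, where
\[
a=\begin{pmatrix}(1+\prt_sF)I&-\nabla'F\\-(\nabla'F)^T&(1+|\nabla'F|^2)/(1+\prt_sF)\end{pmatrix}.
\]
Here we treat gradients as columns. Fix a smooth bounded domain $D_0$ in the upper half-space that contains the unit half-ball. For $i\le m$, solve
\[
\dv\big(a\nabla w_i+(a-I)\nabla u_i\big)=0\quad\text{in }D_0,
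\]
where the field in parentheses is required to have zero normal component on $\prt D_0$, and $w_i$ has mean zero. Since $\|a-I\|_{C^\gamma}\le C\kappa$, the Schauder estimate for the Laplacian in $D_0$ and a Neumann series give $\|w_i\|_{C^{1,\gamma}}\le C\kappa^2$. The Schauder constant is bounded for $\gamma\in[1/4,1/2]$. Now apply the interior Schauder estimate, in balls of radius $s/2$, to $w_i$ minus its Taylor polynomial. By \eqref{e:Fbounds}, it gives $|\nabla^2w_i|\le C\kappa^2s^{\gamma-1}$ near the origin.

The field $ae_i+\nabla u_i$ is divergence free, and its last component is $-\prt_iF+\prt_su_i=0$. Therefore $z_i+u_i+w_i$ solves the transformed equation, with the conormal condition on the flat part of $\prt D_0$. Put $\Phi=(z'+u+w)\circ\Xi^{-1}$. The estimates for $\Phi$ follow from the chain rule, since $\nabla\Xi^{-1}=I+O(\kappa)$ and $|\nabla^2\Xi^{-1}|\le C\kappa s^{\gamma-1}$.

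Similarly, solve $\dv(a\nabla w_0+(a-I)e_n)=0$ with $w_0=0$ on $\prt D_0$. Then $\|w_0\|_{C^{1,\gamma}}\le C\kappa$, and we put $h=(s+w_0)\circ\Xi^{-1}$.
\end{proof}

Let $\kappa_1=\sup|\nabla f|\le C\kappa$ and $\mathcal K=\{v:|v_n|\le\kappa_1|v'|\}$. In the next two lemmas, $X$ and $Y$ are solutions driven by the same Brownian motion, with $Y_0-X_0\in\mathcal K$. They are considered up to a stopping time $\tau_*$ before which both stay in a small neighborhood $O$ of $z_*$. The local time of $X$ is $L$.

\begin{lemma}\label{l:cone}
We have $Y_t-X_t\in\mathcal K$ for all $t\le\tau_*$.
\end{lemma}

\begin{proof}
The process $V=Y-X$ is continuous and has finite variation. While $V_n>\kappa_1|V'|$, the point $Y$ is not on $\prt D$, so $dV=-\n(X)\,dL$. Since $|\n'|\le\kappa_1\n_n$ and $\kappa_1\le1$, the quantity $V_n-\kappa_1|V'|$ does not increase while it is positive. So it never becomes positive. Now exchange $X$ and $Y$.
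\end{proof}

Let $\xi=\Phi(Y)-\Phi(X)$, $R=|\xi|$ and $\theta=\xi/R$. By Lemmas \ref{l:local} and \ref{l:cone},
\begin{equation}\label{e:xi}
Y-X=(\xi,0)+O(\kappa R).
\end{equation}
In particular, $R/2\le|Y-X|\le2R$. Define the nonincreasing function
\[
W(R)=\sum_{j:\ \lambda_j\le1/R}\lambda_j^{1-2\gamma}.
\]

\begin{lemma}\label{l:lyap}
There exist $\beta$ and $\gamma_0<1/2$ such that for each $\gamma\in[\gamma_0,1/2]$ one can choose $\kappa$, $O$ and $p,c,C>0$ with the following property. For every stopping time $S\le\tau_*$ with $R_S>0$, the process
\[
\Big(\frac{R_t}{R_S}\Big)^{-\varsigma p}\exp\Big(c\int_S^tW(R_{t'})\,dL_{t'}\Big),\qquad S\le t\le\tau_*,
\]
considered until $R$ hits $0$, is at most $C$ times a nonnegative supermartingale that equals $1$ at time $S$.
\end{lemma}

\begin{proof}
\emph{Step 1: the drift of $\log R$.} By \eqref{e:ito}, $d\xi=Q\,dB$ with $Q=\nabla\Phi(Y)-\nabla\Phi(X)$. Hence
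\[
d\log R=R^{-1}\theta^TQ\,dB+\tfrac12\mu\,dt,\qquad \mu=R^{-2}\big(|Q|^2-2|Q^T\theta|^2\big).
\]
Put $H=h(X)$, $r=H+R$ and $a_j(r)=\lambda_j^{1-\gamma}e^{-\lambda_jr}$. We take $O$ so small that $H,R\le1$. Differentiating the series for $u$ gives
\[
\prt_\theta\nabla u(z',s)=\kappa\sum_ja_j(s)\<k_j,\theta\>\,k_j\,\omega_j^T,
\]
where $\omega_j=-\big(k_j\sin(\lambda_j\<k_j,z'\>),\ \cos(\lambda_j\<k_j,z'\>)\big)$ is a unit vector in $\R^n$. We claim that, with $\omega_j$ evaluated at $X'$,
\begin{equation}\label{e:Q}
\frac QR=\kappa\sum_ja_j(r)\<k_j,\theta\>\,k_j\,\omega_j^T+O\big(\kappa^2r^{\gamma-1}+\kappa Rr^{\gamma-2}\big).
\end{equation}
If $s(X)\le8R$, then $r$ is comparable to $R$. Both $Q/R$ and the sum with its factor $\kappa$ are then $O(\kappa R^{\gamma-1})$, so \eqref{e:Q} holds. If $s(X)>8R$, then $s$ is comparable to $r$ along the segment from $X$ to $Y$. Integrate $\nabla^2\Phi$ along this segment, using Lemma \ref{l:local}, \eqref{e:Fbounds} and \eqref{e:xi}. This gives \eqref{e:Q} with $a_j(s(X))$ in place of $a_j(r)$. Since $|r-s(X)|\le R+C\kappa r$, the difference is absorbed in the error term.

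It follows from \eqref{e:Q} that $|Q|\le C\kappa Rr^{\gamma-1}$ and that, for some $C_1$,
\begin{equation}\label{e:mu}
\Big|\frac{\mu}{\kappa^2}-\sum_ja_j(r)^2P_j(\theta)\Big|\le C_1\Big(\sum_{i<j}a_i(r)a_j(r)+Rr^{2\gamma-3}+\kappa r^{2\gamma-2}\Big).
\end{equation}

\emph{Step 2: converting time into local time.} Let $C_2>C_1$ be a constant to be chosen, and assume $C_2\kappa\le1$. Regarding $R$, $\theta$ and $r$ as functions of $(H,\xi)$, define
\begin{align*}
\psi(H,\xi)&=\varsigma\sum_ja_j(r)^2P_j(\theta)-C_1\sum_{i<j}a_i(r)a_j(r)-C_1Rr^{2\gamma-3}-C_2\kappa r^{2\gamma-2},\\
\chi(H,\xi)&=\int_H^1(y-H)\,\psi(y,\xi)\,dy,\qquad \ol\psi(\xi)=\int_0^1\psi(y,\xi)\,dy .
\end{align*}
Then $\prt_H^2\chi=\psi$ and $\prt_H\chi(0,\xi)=-\ol\psi(\xi)$. For $i=0,1,2$ we have $R^i|\nabla^i_\xi\psi|\le Cr^{2\gamma-2}$, and therefore
\[
R^i|\nabla_\xi^i\chi|\le C,\qquad R^i|\nabla^i_\xi\prt_H\chi|\le C\int_r^2y^{2\gamma-2}dy\le Cr^{\gamma-1}.
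\]
These constants do not depend on $C_2$. We have $dH=\nabla h\,dB+\prt_\n h\,dL$ and $|\nabla h|=1+O(\kappa)$. So It\^o's formula gives, up to a local martingale,
\[
d\chi(H,\xi)=\tfrac12\psi\,dt-\ol\psi(\xi)\,\prt_\n h(X)\,dL+O(\kappa r^{2\gamma-2})\,dt .
\]
By \eqref{e:mu}, $\varsigma\mu-\kappa^2\psi\ge(C_2-C_1)\kappa^3r^{2\gamma-2}$. Let $\Gamma=\varsigma\log R-\kappa^2\chi(H,\xi)$. If $C_2$ is large enough, then
\[
d\Gamma\ge dM+\kappa^3r^{2\gamma-2}dt+\kappa^2\,\ol\psi(\xi)\,\prt_\n h(X)\,dL,\qquad
d\<M\>\le C\kappa^2r^{2\gamma-2}dt,
\]
where $M$ is the local martingale part of $\Gamma$. Take $p$ to be a small constant multiple of $\kappa$. Then
\[
\exp\Big(-p(\Gamma_t-\Gamma_S)+p\kappa^2\int_S^t\ol\psi(\xi)\,\prt_\n h(X)\,dL\Big)
\]
is a nonnegative local supermartingale. Since $\chi$ is bounded, it remains to prove that $\ol\psi(\xi)\ge cW(R)$ for small $R$.

\emph{Step 3: choice of the parameters.} Let $J$ be the largest $j$ with $\lambda_j\le1/R$, and write $W=W(R)$. We have
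\[
\int_0^1a_j(y+R)^2dy=\tfrac12\lambda_j^{1-2\gamma}e^{-2\lambda_jR}(1-e^{-2\lambda_j}).
\]
Replacing these numbers by $\frac12\lambda_j^{1-2\gamma}$ for $j\le J$, and by $0$ for $j>J$, makes a total error of at most $CR^{2\gamma-1}$. The weights $\lambda_j^{1-2\gamma}$ are nondecreasing, so summation by parts and periodicity give
\[
\varsigma\sum_{j\le J}\lambda_j^{1-2\gamma}P_j(\theta)\ge c_0W-CR^{2\gamma-1}.
\]
For the cross terms,
\[
\sum_{i<j}\int_0^1a_i(y+R)a_j(y+R)\,dy\le\sum_{i<j}\lambda_i^{1-\gamma}\lambda_j^{-\gamma}e^{-\lambda_jR}\le C\beta^{-1/2}\big(W+R^{2\gamma-1}\big).
\]
Also $\int_0^1R(y+R)^{2\gamma-3}dy\le CR^{2\gamma-1}$. If $J\ge1$, then $\int_0^1(y+R)^{2\gamma-2}dy\le C_\beta W$, where $C_\beta$ depends only on $\beta$. Altogether,
\[
\ol\psi(\xi)\ge\Big(\frac{c_0}2-C\beta^{-1/2}-C_2C_\beta\kappa\Big)W-CR^{2\gamma-1}.
\]
First fix $\beta$ so that $C\beta^{-1/2}\le c_0/8$. Next observe that
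\begin{equation}\label{e:W}
W(R)\ge\beta^{-1}R^{2\gamma-1}\sum_{i=0}^{J-1}\beta^{-i(1-2\gamma)} .
\end{equation}
The last sum is as large as we please if $J$ is large and $\gamma$ is close to $1/2$. So there are $\gamma_0<1/2$ and $R_*>0$ such that $CR^{2\gamma-1}\le c_0W/8$ for $\gamma\in[\gamma_0,1/2]$ and $R\le R_*$. Then take $\kappa$ so small that $C_2C_\beta\kappa\le c_0/8$, and $O$ so small that $R\le R_*$. This gives $\ol\psi\ge c_0W/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
(i) Here $\Psi=(\Phi,h)$ is again the map of Lemma \ref{l:coord}. Let $X$ and $Y$ start at the same point, and define the stopped process $U$ as in Lemma \ref{l:mom}. For $0<\eps<1/2$ we have
\[
|\nabla\Psi(Y)-\nabla\Psi(X)|^2\le C\,\frac{|U|^2+\eps^2}{h(X)+\eps}.
\]
This follows from \eqref{e:hess} if $h(X)\ge\eps$, and from the $1/2$-H\"older continuity of $\nabla\Psi$ otherwise. Put $\Theta^\eps_t=\int_0^t(h(X_s)+\eps)^{-1}ds$. As in Lemma \ref{l:mom}, $(|U|^2+\eps^2)e^{-\lambda\Theta^\eps}$ is a supermartingale for some $\lambda$ independent of $\eps$. It starts at $\eps^2$.

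Apply It\^o's formula to $(h(X)+\eps)\log(h(X)+\eps)$ and divide by $|\log\eps|$. The ratio $\log(h+\eps)/|\log\eps|$ is bounded and tends to $0$ in $D$. So for every bounded stopping time $T$,
\[
\frac1{|\log\eps|}\int_0^T\frac{|\nabla h(X_s)|^2}{h(X_s)+\eps}\,ds\to2\int_0^T\prt_\n h(X_s)\,dL_s
\]
in probability. Hence $\Theta_T^\eps\le C|\log\eps|\,(L_T+o(1))$ in probability. Take $T=t\wedge\sigma_\ell$ with $\lambda C\ell<1$. By the maximal inequality, $\sup_{s\le T}|U_s|^2\le\eps^{1/2}$ with probability tending to $1$. So $X=Y$ up to $\sigma_\ell$. We repeat the argument from $\sigma_\ell,\sigma_{2\ell},\dots$.

For the remaining parts, fix the parameters as in Lemma \ref{l:lyap}. Let $x=z_*+(r_*/4)e_n$, and let $Y$ start at $x+\eps v$ with $v\in\mathcal K\setminus\{0\}$. By Lemma \ref{l:osc}, if $r_*$ and $\eps$ are small, then $X$ and $Y$ stay in $O$ until $\tau_*$. If $\<B,e_n\>$ reaches $-r_*/2$ at a time $t\le\tau_*$, then $L_t\ge r_*/8$, because $f$ has a small Lipschitz constant. This proves the last sentence of the theorem. It also shows that
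\begin{equation}\label{e:c1}
\bP(\tau_*\le1,\ L_{\tau_*}\ge r_*/8)\ge c_1>0,
\end{equation}
with $c_1$ independent of $\eps$. Note that $R_0$ is comparable to $\eps$, and that $W(R)\to\infty$ as $R\to0$.

(ii) Let $n=2$ and $\gamma=1/2$, so that $\varsigma=-1$. By Lemma \ref{l:lyap} and the maximal inequality, outside an event of probability $C\Lambda^{-p}$ we have $R_t\le\Lambda R_0\exp(-\frac cp\int_0^tW(R)\,dL)$ until $R$ hits $0$. After that time $X=Y$, by (i). So on the same event,
\[
R_t\le\Lambda R_0\exp\big(-\tfrac cp\,W(\Lambda R_0)L_t\big)\qquad\text{for all }t\le\tau_* .
\]
Let $\eps\to0$ and then $\Lambda\to\infty$. The cone $\mathcal K$ contains two independent vectors, and all normals in $O$ are close to $e_n$. For $n>2$, take a domain that near $z_*$ is the product of this planar domain with $\R^{n-2}$, and take $v$ in the plane. Until $\tau_*$, the planar components solve the planar equation and the other components of $X$ and $Y$ agree.

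(iii) Let $n\ge6$ and $\gamma=1/2$, so that $\varsigma=1$. By Lemma \ref{l:lyap}, $R$ does not hit $0$ before $\tau_*$. Let $S=\inf\{t:R_t\ge\delta\}\wedge\tau_*$, and apply the lemma at times $0$ and $S$. Outside an event of probability $C\Lambda^{-p}$,
\[
R_t\ge\Lambda^{-1}\min\Big(\delta,\ R_0\exp\big(\tfrac cp\,W(\delta)L_t\big)\Big)\qquad\text{for all }t\le\tau_* .
\]
Divide by $R_0$. Let $\eps\to0$, then $\delta\to0$, and then $\Lambda\to\infty$.

(iv) The classes $C^{1,\gamma}$ are nested, so we may assume $\gamma\in[\gamma_0,1/2)$. Again $\varsigma=1$ and $R$ does not hit $0$. Let $S_i=\inf\{t:R_t\ge2^{-i}\}\wedge\tau_*$. If $S_{i+1}<S_i$, then on $[S_{i+1},S_i]$ we have $R\le2^{-i}\le2R_{S_{i+1}}$. So Lemma \ref{l:lyap} gives
\[
\bE\exp\big(cW(2^{-i})(L_{S_i}-L_{S_{i+1}})\big)\le C .
\]
By \eqref{e:W}, $W(2^{-i})\ge c\,2^{i(1-2\gamma)}$ for large $i$. Summing the resulting bounds on $\bE(L_{S_i}-L_{S_{i+1}})$, we obtain
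\[
\bE L_{S_i}\le C\,2^{-i(1-2\gamma)},
\]
uniformly in $\eps$. Fix $i$ so large that $\bP(L_{S_i}\ge r_*/8)\le c_1/2$. By \eqref{e:c1}, $\bP(S_i<\tau_*\le1)\ge c_1/2$. Hence, for all small $\eps$,
\[
\bP\Big(\sup_{t\le1}|X_t-Y_t|\ge2^{-i-1}\Big)\ge c_1/2 .
\]
Take a weak limit of the pairs along a sequence $\eps\to0$. The limit is a pair of solutions starting at $x$ and driven by the same Brownian motion. The event in the last display is closed, so the limit satisfies the same inequality. The two solutions are therefore different with positive probability.
\end{proof}

\end{document}
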